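\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rg}{\mathcal{R}_{\mathfrak{gcr}}}
\newcommand{\Rp}{\mathcal{R}_{\mathrm{pi}}}
\newcommand{\Rh}{\mathcal{R}_{\mathrm{hc}}}
\newcommand{\Rq}{\mathcal{R}_{\mathrm{cq}}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{The Berger--Wang formula and the GCR radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the joint spectral radius coincides with the Berger--Wang radius on the two-element subsets of a C*-algebra if and only if the algebra is GCR. In any other C*-algebra, the two radii coincide in a neighborhood of a precompact set $M$ exactly when the joint spectral radius of $M$ drops modulo the largest GCR-ideal. The positive statements come from a theorem on arbitrary Banach algebras, which also gives the Berger--Wang formula and the continuity of the joint spectral radius in Banach algebras with a polynomial identity and in $L^1$-algebras of linear semisimple Lie groups.
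\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Introduction}

The growth of products of elements of a bounded set $M$ in a Banach algebra can be measured by norms or by spectra. This gives the \emph{joint spectral radius} of Rota and Strang \cite{RS} and the \emph{Berger--Wang radius}:
\[
\rho(M)=\lim_n\|M^n\|^{1/n}=\inf_n\|M^n\|^{1/n},\qquad
r(M)=\sup_n\sup_{a\in M^n}\rho(a)^{1/n}.
\]
Berger and Wang \cite{BW} proved that for sets of matrices
\begin{equation}\label{bw}
\rho(M)=r(M),
\end{equation}
while an example of Guinand \cite{Gu} shows that this can fail for two operators on a Hilbert space. In a general algebra $A$ one therefore looks for \emph{BW-ideals}, that is, closed ideals $J$ with
\begin{equation}\label{gbw}
\rho(M)=\max\{r(M),\rho(M/J)\}\quad\text{for all precompact }M\subset A.
\end{equation}

Shulman and Turovskii \cite{TR3} obtained \eqref{gbw} for $J=(\Rh\vee\Rq^a)(A)$, an ideal built from compact, commutative and jointly quasinilpotent layers. In \cite[Corollaries 10.30 and 10.31]{TR5} they proved that each precompact subset of a GCR C*-algebra satisfies \eqref{bw} and is a point of continuity of $\rho$. They also asked whether the largest GCR-ideal $\Rg(A)$ of a C*-algebra is always a BW-ideal, and proved this under a topological condition on $\operatorname{Prim}(A)$ \cite[Corollary 10.29]{TR5}; see also \cite[(4.4)]{KST}. The existence of a largest BW-ideal is posed as a problem in \cite{TR3,KST}.

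In the opposite direction, T.~Shulman \cite{TS} showed that the spectral radius is discontinuous on every non-GCR C*-algebra. One can observe that her convergent sequence of nilpotents is a precompact set violating \eqref{bw}. This observation depends on leaving the limit out of the set, and it gives no information on finite or compact sets.

We prove that every non-GCR C*-algebra contains \emph{two} elements which generate a nil algebra and have positive joint spectral radius. So \eqref{bw} for pairs characterizes GCR-algebras, and $\Rg(A)$ turns out to be the largest BW-ideal of every C*-algebra $A$ (Theorem \ref{global} and Corollary \ref{largest}). Our main result, Theorem \ref{main}, is the pointwise form of this statement: if $A$ is not GCR and $M\subset A$ is precompact, then
\begin{align*}
\rho(M)>\rho(M/\Rg(A))&\iff \rho=r\text{ on all finite sets near }M\\
&\iff \rho\text{ is continuous at all finite sets near }M.
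\end{align*}
If $M$ has $k$ elements and the inequality fails, then sets of $k+1$ elements suffice to violate \eqref{bw}. The extra element cannot be avoided in general, since one-element sets satisfy \eqref{bw}.

Section 2 contains the positive results, which need no involution. We show that the joint spectral radius is attained in a prime quotient with trivial extended centroid. Martindale's theorem then lets us enlarge the ideal of \cite{TR3} by a radical $\Rp$ defined through polynomial identities. On C*-algebras $\Rp$ coincides with $\Rg$. For general Banach algebras our condition is only sufficient, and we do not settle the largest BW-ideal problem there.

In Section 3 we construct the nil pairs. As in \cite{TS}, the underlying pattern is Kakutani's weighted shift, in which longer and longer nilpotent blocks are joined by weaker and weaker links. We arrange the links according to Golod's nil algebra \cite{Go}, and place them in $A$ by Glimm's method \cite{Gl} combined with excision of pure states \cite{AAP}. Excision also controls products of the pair with prescribed elements of $A$. In Section 4 this control is used to perturb an arbitrary set.

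\subsection{Preliminaries}

\subsubsection{Joint spectral radius}
Algebras are complex, $A^1$ is $A$ with an identity adjoined if necessary, and $M/I$ is the image of $M$ in $A/I$. Sets are non-empty, $\|M\|=\sup_{a\in M}\|a\|$, and the distance between sets is the Hausdorff distance. Clearly $r\le\rho$, neither radius increases in a quotient, $\rho(\overline M)=\rho(M)$ and $\rho(M^k)=\rho(M)^k$. As an infimum of continuous functions, $\rho$ is upper semicontinuous on bounded sets.

We use the terminology of topological radicals from \cite{D97,TR5}, on the class of Banach algebras. An element $a$ is \emph{compact} if $x\mapsto axa$ is a compact operator on $A$. The hypocompact radical $\Rh(A)$ is non-zero exactly when $A$ has a non-zero compact element, and $\Rq(A)$ is the largest ideal on whose precompact subsets $\rho$ vanishes. The following facts hold for a precompact subset $M$ of a Banach algebra $A$.

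\begin{itemize}
\item[(F1)] If $J$ is the closure of the union of an up-directed family of closed ideals $J_\alpha$, then $\rho(M/J)=\inf_\alpha\rho(M/J_\alpha)$ \cite[Lemma 4.10]{TR3}.
\item[(F2)] $\rho(M)=\rho(M/\Rq(A))$ \cite[Theorem 4.18]{TR1}.
\item[(F3)] If $\rho(M)>\rho(M/\Rh(A))$, then $r(M)=\rho(M)$ and $M$ is a point of continuity of $\rho$ \cite[Theorems 4.11 and 6.3]{TR3}.
\end{itemize}

The next lemma is an elementary relative of Pliss' lemma.

\begin{lemma}\label{pliss}
If $\rho(M)=1$ and $n\ge1$, then there are $m>n$ and $w\in M^m$ with $\|w\|>\frac12\max_{1\le j\le n}\|M^{m-j}\|$.
\end{lemma}

\begin{proof}
Otherwise induction on $m$ gives $\|M^m\|\le C2^{-m/n}$ for some $C$, whence $\rho(M)<1$.
\end{proof}

\subsubsection{C*-algebras}
Let $\Irr(A)$ denote the irreducible *-representations of a C*-algebra $A$, and $\Irr_0(A)$ those whose image contains no non-zero compact operator. Thus $A$ is GCR if and only if $\Irr_0(A)=\varnothing$. By \cite[Section 2.3.2]{TR5}, $\Rg(A)$ is the intersection of the kernels of all $\pi\in\Irr_0(A)$, so
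\begin{equation}\label{normgcr}
\|a/\Rg(A)\|=\sup\{\|\pi(a)\|:\pi\in\Irr_0(A)\}.
\end{equation}
We also need four classical facts.

\begin{itemize}
\item[(C1)] (Kadison) Let $\pi\in\Irr(A)$ act on $H$, $T\in\mathcal B(H)$ and $\eps>0$. On any given finite-dimensional subspace, $T$ agrees with some $\pi(a)$, where $\|a\|\le\|T\|+\eps$ and $a$ is self-adjoint if $T$ is \cite[Section 2.7]{Pe}.
\item[(C2)] (Glimm, Sakai) A non-zero GCR-algebra $A$ contains a non-zero $a\ge0$ with $aAa$ commutative \cite[Chapter 6]{Pe}, \cite[Section 4.6]{Sa}.
\item[(C3)] $\operatorname{Prim}(A)$ is a Baire space \cite[Section 4.3]{Pe}.
\item[(C4)] (Loring) For a finite-dimensional Hilbert space $G$, the cone $CG:=C_0((0,1],\mathcal B(G))$ is projective: its *-homomorphisms into quotients of C*-algebras lift to *-homomorphisms \cite[Chapter 10]{Lo}.
\end{itemize}

\section{Critical quotients and polynomial identities}

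\subsection{Critical quotients}

Let $M$ be a precompact subset of a Banach algebra $B$. We call $B$ \emph{$M$-critical} if $\rho(M)>0$ and $\rho(M/I)<\rho(M)$ for each non-zero closed ideal $I$.

\begin{lemma}\label{zorn}
If $M$ is a precompact subset of a Banach algebra $A$ and $\rho(M)>0$, then there is a closed ideal $P$ such that $\rho(M/P)=\rho(M)$ and $A/P$ is $M/P$-critical.
\end{lemma}

\begin{proof}
By (F1), Zorn's lemma applies to the closed ideals $P$ with $\rho(M/P)=\rho(M)$.
\end{proof}

\begin{lemma}\label{traj}
Let $M$ be a compact subset of a Banach algebra $B$ with $\rho(M)=1$. There are a Banach left $B$-module $X$ and $a_0,a_1,\ldots\in M$ for which the Banach space
\[
\mathcal T=\{\xi\in\ell^\infty(X):\xi_n=a_n\xi_{n+1}\text{ for all }n\ge0\}
\]
is non-zero.
\end{lemma}

\begin{proof}
For each $k$, Lemma \ref{pliss} gives a product $w=a_0^{(k)}\cdots a_{m-1}^{(k)}$ such that the elements $x_n^{(k)}=a_n^{(k)}\cdots a_{m-1}^{(k)}/\|w\|$, $0\le n\le k$, have norm at most $2$. Also $\|x_0^{(k)}\|=1$. Let $X$ be the ultrapower of $B$ along a free ultrafilter on $\mathbb N$, let $a_n$ be the limit of $a_n^{(k)}$ along it, and let $\xi_n$ be the class of $(x_n^{(k)})_{k\ge n}$. Then $0\neq\xi\in\mathcal T$.
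\end{proof}

\begin{theorem}\label{prime}
An $M$-critical Banach algebra $B$ is prime, and its extended centroid is $\mathbb C$.
\end{theorem}

\begin{proof}
We may assume that $M$ is compact and $\rho(M)=1$, and we may replace $M$ by any of its powers. If $I$ is a non-zero ideal, not necessarily closed, then $\|M^k/\overline I\|<1/4$ for some $k$. By compactness there is a finite set $E\subset I$ such that each element of $M^k$ is within $1/2$ of $E$. Since $\xi_n=a_n\cdots a_{n+k-1}\xi_{n+k}$ for $\xi$ in the space $\mathcal T$ of Lemma \ref{traj}, we get
\begin{equation}\label{control}
\|\xi\|\le2\sup_n\max_{e\in E}\|e\xi_n\|\qquad(\xi\in\mathcal T).
\end{equation}
Thus \emph{every non-zero ideal contains a finite set $E$ satisfying \eqref{control}}.

For one prescribed non-zero ideal $I$ we can arrange that $k=1$, by passing to a power of $M$ before choosing $\mathcal T$. Then $a_n=e_n+s_n$ with $e_n\in E\subset I$ and $\|s_n\|\le1/2$, and iteration gives
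\begin{equation}\label{series}
\xi_n=\sum_{j\ge n}s_n\cdots s_{j-1}e_j\xi_{j+1}\qquad(\xi\in\mathcal T).
\end{equation}
An ideal $K$ with $KI=0$ therefore annihilates all $\xi_n$, and $K=0$ by \eqref{control}. So $B$ is prime.

Let $c$ belong to the extended centroid, which is a field. Choose $0\ne a\in B$ with $b:=ca\in B$; then $axb=bxa$ for all $x\in B^1$. It suffices to prove that $b\in\mathbb Ca$. Take for $I$ the ideal generated by $a$. For each $e\in E$ fix an expression $e=\sum u_iav_i$ with $u_i,v_i\in B^1$, and put $e'=\sum u_ibv_i$. Then $axe'=bxe$ for all $x\in B^1$. Define a bounded operator $Z:\mathcal T\to\ell^\infty(X)$ by
\[
(Z\xi)_n=\sum_{j\ge n}s_n\cdots s_{j-1}e_j'\xi_{j+1}.
\]
By \eqref{series},
\begin{equation}\label{Z}
ax(Z\xi)_n=bx\xi_n\qquad(x\in B^1).
\end{equation}
Hence $e_n(Z\xi)_{n+1}=e_n'\xi_{n+1}$, and
\[
(Z\xi)_n=e_n'\xi_{n+1}+s_n(Z\xi)_{n+1}=a_n(Z\xi)_{n+1}.
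\]
So $Z$ acts on $\mathcal T\neq0$ and has an approximate eigenvalue $\mu$. Let $\xi^{(m)}\in\mathcal T$ be unit vectors with $(Z-\mu)\xi^{(m)}\to0$. By \eqref{Z}, $\sup_n\|e\xi_n^{(m)}\|\to0$ for each $e$ in the ideal generated by $b-\mu a$. By \eqref{control}, this ideal is zero.
\end{proof}

\subsection{The radical $\Rp$}

Call $a\in A$ a \emph{PI element} if the algebra $aA$ satisfies a polynomial identity. The identity can always be taken multilinear.

\begin{lemma}\label{pi}
In the situation of Lemma \ref{zorn}, suppose that $A/P$ has a non-zero compact element or a non-zero PI element. Then $r(M)=\rho(M)$ and $M$ is a point of continuity of $\rho$.
\end{lemma}

\begin{proof}
Let $B=A/P$. If $a\ne0$ and $f$ is a multilinear identity of $aB$, then $f(aX_1,\ldots,aX_n)$ is a non-trivial generalized polynomial identity of $B$. Martindale's theorem \cite[Theorem 3]{Ma} states that if the central closure $S$ of a prime ring satisfies such an identity, then $S$ has a non-zero idempotent $e$ with $eSe$ finite-dimensional over the extended centroid. By Theorem \ref{prime}, here $S=B$ and $\dim eBe<\infty$.

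So $\Rh(B)\ne0$ in both cases. As $B$ is critical, (F3) applies to $M/P$. Therefore $r(M)\ge r(M/P)=\rho(M)$. If $M_n\to M$, then $\liminf\rho(M_n)\ge\lim\rho(M_n/P)=\rho(M)$, and upper semicontinuity gives the rest.
\end{proof}

Let $\Sigma(A)$ be the closed linear span of the PI elements of $A$.

\begin{lemma}
$\Sigma$ is an under radical on Banach algebras.
\end{lemma}

\begin{proof}
Let $f$ be a multilinear identity of $aA$ and $x\in A$. Then $axA\subset aA$, and
\[
f(xab_1,\ldots,xab_n)\,xab_{n+1}=x\,f(ab_1x,\ldots,ab_nx)\,ab_{n+1}=0
\]
for $b_i\in A$. So $ax$ and $xa$ are PI elements, and $\Sigma(A)$ is an ideal. Surjective homomorphisms preserve PI elements. If $a$ lies in an ideal $I$ and $f$ is an identity of $aI$, then $f(X_1X_2,\ldots,X_{2n-1}X_{2n})$ is an identity of $aA$. Hence the PI elements of $I$ are just the PI elements of $A$ lying in $I$. It follows that $\Sigma(I)$ is an ideal of $A$ contained in $\Sigma(A)$ for closed $I$, and that $\Sigma(\Sigma(A))=\Sigma(A)$.
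\end{proof}

The convolution procedure (\cite{D97}, \cite[Theorem 3.1]{TR5}) now gives the smallest topological radical majorizing $\Sigma$. We set
\[
\Rp=\Sigma^*,\qquad \R=\Rp\vee\Rh\vee\Rq .
\]
The ideal $\Rq^a(A)$ is commutative modulo $\Rq(A)$, so $\Rh\vee\Rq^a\le\R$. The algebra $C([0,1],M_2(\mathbb C))$ shows that this inequality is strict.

\begin{theorem}\label{banach}
Let $M$ be a precompact subset of a Banach algebra $A$. Then
\[
\rho(M)=\max\{r(M),\rho(M/\R(A))\}.
\]
If $\rho(M)>\rho(M/\R(A))$, then $M$ is a point of continuity of $\rho$.
\end{theorem}

\begin{proof}
We may assume that $\rho(M)>\rho(M/\R(A))$. Then the ideal $P$ of Lemma \ref{zorn} does not contain $\R(A)$, so $\R(A/P)\ne0$. By the construction of the supremum \cite[Section 4.1]{TR5}, one of $\Sigma$, $\Rh$, $\Rq$ is non-zero on $A/P$. Criticality and (F2) exclude $\Rq$, so Lemma \ref{pi} applies.
\end{proof}

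Lemma \ref{pi} and Theorem \ref{prime} also give a direct criterion; the case $\rho(M)=0$ in it is trivial.

\begin{corollary}\label{typeI}
Suppose that each quotient of a Banach algebra $A$ by a proper closed prime ideal has a non-zero compact element or a non-zero PI element. Then every precompact subset of $A$ satisfies \eqref{bw} and is a point of continuity of $\rho$. In particular, this holds if $A$ satisfies a polynomial identity or, more generally, if $A=\Sigma(A)$.
\end{corollary}

\begin{example}
Corollary \ref{typeI} applies to $A=L^1(G)$ for every connected linear semisimple Lie group $G$.
\end{example}

\begin{proof}
Let $\delta$ be an irreducible representation of a maximal compact subgroup, and $e_\delta$ the corresponding idempotent measure. By the theorem of Harish-Chandra and Godement \cite[Section 15.5]{Di}, $\delta$ occurs at most $\dim\delta$ times in an irreducible unitary representation of $G$. So $e_\delta Ae_\delta$ has a separating family of representations of bounded dimension, and satisfies a multilinear identity $f(X_1,\ldots,X_n)$. Then $fX_{n+1}$ is an identity of $e_\delta A$. The right ideals $e_\delta A$ span a dense subspace, whence $A=\Sigma(A)$.
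\end{proof}

\subsection{Application to C*-algebras}

The next statement removes the condition on $\operatorname{Prim}(A)$ from \cite[Theorem 10.26 and Corollary 10.29]{TR5}.

\begin{corollary}\label{positive}
Let $M$ be a precompact subset of a C*-algebra $A\neq0$. Then
\begin{enumerate}
\item $\Rg(A)\subset\Rp(A)$;
\item if $\rho(M)>\rho(M/\Rg(A))$, then $r(M)=\rho(M)$ and $M$ is a point of continuity of $\rho$;
\item $\rho(M)=\max\{\rho(\pi(M)):\pi\in\Irr(A)\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The image $I$ of $\Rg(A)$ in $A/\Rp(A)$ is a GCR-ideal without non-zero PI elements. If $a\in I$ and $aIa$ is commutative, then $a^2I$ satisfies $[X_1,X_2]X_3=0$. So $I=0$ by (C2).

(2) follows from (1) and Theorem \ref{banach}.

(3) We may assume that $\rho(M)=1$ and, by Lemma \ref{zorn}, that $A$ is $M$-critical. Choose $w_n\in M^n$ with $\|w_n\|^2>1/2$, and let $b_n=(w_n^*w_n-\frac12)_+\ne0$. By criticality, each non-zero closed ideal contains some $b_n$. The open sets $\{I\in\operatorname{Prim}(A):b_n\notin I\}$ are dense because $A$ is prime. By (C3) they have a common point, which must be the zero ideal. Thus $A$ has a faithful irreducible representation.
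\end{proof}

\section{Nil subalgebras of non-GCR algebras}

In Sections 3.1--3.3, $A$ is a C*-algebra and $\pi\in\Irr_0(A)$ acts on $H$; we extend $\pi$ to $A^1$. A \emph{visible subalgebra} is a hereditary C*-subalgebra $D\subset A$ with $\pi(D)\ne0$. It acts irreducibly on $H_D=\overline{\pi(D)H}$, and $\dim H_D=\infty$ since $\pi(D)$ contains no non-zero compact operators. The projection onto the span of a unit vector $\xi$ is denoted by $p_\xi$.

\subsection{Excision}

\begin{lemma}\label{excise}
Let $D$ be visible, $\xi\in H_D$ a unit vector, $\phi(g)=\langle\pi(g)\xi,\xi\rangle$ for $g\in A^1$, and let $G$ be a finite-dimensional Hilbert space. There are nets of *-homomorphisms $\theta_\lambda:CG\to D$ and of isometries $W_\lambda:G\to H$ such that, for all $f,f'\in CG$ and $g\in A^1$,
\begin{gather}
\pi(\theta_\lambda(f))W_\lambda=W_\lambda f(1),\label{W}\\
\|\theta_\lambda(f)g\theta_\lambda(f')-\phi(g)\theta_\lambda(ff')\|\to0.\label{exc}
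\end{gather}
\end{lemma}

\begin{proof}
The indices are pairs $\lambda=(F,\eta)$ with $F\subset A^1$ finite and $\eta>0$. For $g\in F$ put $g_0=g-\phi(g)$. As $\pi(g_0)\xi\perp\xi$, (C1) gives $e=e^*\in A$ with $\pi(e)\xi=\xi$ and $\pi(eg_0)\xi=0$. So $g_0=l_g+m_g^*$, where $l_g=eg_0$ and $m_g=g_0^*(1-e)$ annihilate $\xi$. Let $k=\sum_{g\in F}(l_g^*l_g+m_g^*m_g)$.

Choose $b\in D$ with $0\le b\le1$ and $\pi(b)\xi=\xi$, and put $b_1=b(1+k)^{-1}b\in D$. For $0<\delta<1$ let $C\subset D$ be the hereditary subalgebra generated by $(b_1-1+\delta)_+$. It is visible, because $\pi(b_1)\xi=\xi$. In a faithful representation of $A^1$, a unit vector $v$ in the range of an element of $C$ satisfies $\langle b_1v,v\rangle\ge1-\delta$. Consequently
\[
\|v-bv\|^2\le1-\|bv\|^2\le\delta,\qquad
\langle k(1+k)^{-1}bv,bv\rangle=\|bv\|^2-\langle b_1v,v\rangle\le\delta,
\]
and $\|k^{1/2}v\|\le2(\delta(1+\|k\|))^{1/2}$. For small $\delta$ we obtain $\|l_gc\|,\|m_gc\|\le\eta\|c\|/2$ for $c\in C$, and so
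\[
\|c(g-\phi(g))c'\|\le\eta\|c\|\|c'\|\qquad(c,c'\in C,\ g\in F).
\]

Let $W_\lambda:G\to H_C$ be any isometry. By (C1), $c\mapsto W_\lambda^*\pi(c)W_\lambda$ is a *-homomorphism from the C*-algebra $\{c\in C:W_\lambda G\text{ reduces }\pi(c)\}$ onto $\mathcal B(G)$. By (C4), the map $f\mapsto f(1)$ lifts to the required $\theta_\lambda$.
\end{proof}

Let $A_\infty\supset A^1$ be the C*-algebra of bounded nets $(a_\lambda)$ in $A^1$ modulo null nets; its norm is $\limsup\|a_\lambda\|$. The maps $\theta_\lambda$ define $\theta:CG\to A_\infty$, and \eqref{exc} becomes
\begin{equation}\label{exact}
\theta(f)g\theta(f')=\phi(g)\theta(ff')\qquad(g\in A^1).
\end{equation}
Put $h(t)=\min\{2t,1\}$, and $\psi_\lambda(T)=\theta_\lambda(hT)$, $\psi(T)=\theta(hT)$ for $T\in\mathcal B(G)$.

\begin{lemma}\label{two}
In the notation above, the following statements hold.
\begin{enumerate}
\item For each $\lambda$ and each unit vector $\Omega\in G$ there is a visible $D'\subset D$ such that $\psi_\lambda(T_1)\cdots\psi_\lambda(T_n)b=\mu b$ whenever $b\in D'$ and $T_1\cdots T_n\Omega=\mu\Omega$.
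\item Let $\mathcal N\subset\mathcal B(G)$ be a nilpotent algebra, and let $\mathcal I$ be the linear span of $A^1\theta(C_0((0,1],\mathcal N))A^1$. If $a_1,\ldots,a_k\in A$ and the nets $(a_i^\lambda)$ represent elements $\tilde a_i\in a_i+\mathcal I$, then
\[
\limsup_\lambda\rho(\{a_1^\lambda,\ldots,a_k^\lambda\})\le\rho(\{a_1,\ldots,a_k\}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equality holds for $b=e:=\theta_\lambda((2t-1)_+p_\Omega)$, and $\pi(e)\ne0$ by \eqref{W}. Take $D'=\overline{eAe}$.

(2) Let $\mathcal N^{d+1}=0$ and $s>s_1>\rho(\{a_i\})$. By \eqref{exact}, $\mathcal I$ is an ideal of the algebra $A^1+\mathcal I$, and $\mathcal I^{d+1}=0$. Expand a product of $n$ elements $\tilde a_i=a_i+(\tilde a_i-a_i)$. Only terms with at most $d$ factors from $\mathcal I$ survive, so the norm of the product is $O(n^ds_1^n)$. Hence $\|\{\tilde a_i\}^n\|<s^n$ for some $n$, and then $\|\{a_i^\lambda\}^n\|<s^n$ for all large $\lambda$.
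\end{proof}

\subsection{Golod's algebra}

Let $\F$ be the free algebra without identity on $X_1,X_2$. The words $w$, including the empty one, form a basis of $\F^1$; the length of $w$ is $|w|$. The first part of the next lemma is Golod's construction \cite{Go} applied to matrices. The second is the usual Fock space realization of a graded algebra.

\begin{lemma}\label{golod}
There are a homogeneous ideal $\J\subset\F$ and integers $m(n)$ with the following properties.
\begin{enumerate}
\item If the entries of $Q\in M_n(\F)$ have degree at most $n$, then $Q^{m(n)}\in M_n(\J)$.
\item For each $d\ge1$ there are a pair $x=(x_1,x_2)$ of contractions on a finite-dimensional Hilbert space $G_d$ and unit vectors $\Omega,\zeta\in G_d$ such that $q(x)=0$ for $q\in\J$, $w(x)=0$ for $|w|>d$, and
\[
\langle w(x)\Omega,\zeta\rangle=0\ \text{ for }|w|\ne d,\qquad
\max_{|w|=d}|\langle w(x)\Omega,\zeta\rangle|\ge2^{-d/2}.
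\]
\end{enumerate}
\end{lemma}

\begin{proof}
The general matrix $Q$ in (1) depends linearly on $\nu=\nu(n)$ scalar parameters, the coefficients of words in its entries. Expand the entries of $Q^m$ in monomials in these parameters. This produces at most $n^2(m+1)^\nu$ coefficients, each a homogeneous element of $\F$ of degree at least $m$. Choose $m=m(n)\ge2$ with $n^2(m+1)^\nu(2/3)^m<4^{-n}$, and let $\J$ be generated by these coefficients for all $n\geq1$. Then (1) holds. If $\kappa_i$ generators have degree $i$, then $1-2t+\sum\kappa_it^i<0$ at $t=2/3$. By the Golod--Shafarevich theorem \cite{GS}, this implies $\dim\F/\J=\infty$. So $\F^1/\J$ is non-zero in every degree.

Declare the words orthonormal. Let $G_d$ be the quotient of $\F^1$ by $\J$ and by all words longer than $d$, identified with the orthogonal complement of these elements. It is the orthogonal sum of its components of degrees $0,\ldots,d$. Let $x_i$ be induced by left multiplication by $X_i$, and let $\Omega=1$. Then $w(x)\Omega$ is the orthogonal projection of $w$ onto the component of degree $|w|$. Thus $\sum_{|w|=d}\|w(x)\Omega\|^2$ is the dimension of the top component, and is at least $1$. Take for $\zeta$ the longest of these $2^d$ vectors, normalized.
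\end{proof}

\begin{lemma}\label{resolvent}
Let $E$ be a unital algebra, $E_0$ a unital subalgebra, $L\in E$, and let $\sigma:\F\to E$ be a homomorphism vanishing on $\J$. Suppose that for each $g\in E_0$ there is $\alpha(g)\in\mathbb C$ with $\sigma(q)Lg\sigma(q')=\alpha(g)\sigma(qq')$ for all $q,q'\in\F$. Let
\[
T=\sum_{j=1}^ng_j\sigma(q_j)Lg_j',\qquad g_j,g_j'\in E_0,\quad q_j\in\F,\quad\deg q_j\le n.
\]
If $g_0\in E_0$, $\mu\in\mathbb C$ and $1-\mu g_0$ has an inverse $R\in E_0$, then $1-\mu(g_0+T)$ is invertible and
\[
(1-\mu(g_0+T))^{-1}=\sum_{i=0}^{m(n)}(\mu RT)^iR.
\]
\end{lemma}

\begin{proof}
Let $Q_{ij}=\alpha(g_i'Rg_j)q_j$ and $m=m(n)$. By Lemma \ref{golod}(1),
\[
(RT)^{m+1}=\sum_{i,j}Rg_i\,\sigma\big(q_i(Q^m)_{ij}\big)Lg_j'=0.
\]
Now use $1-\mu(g_0+T)=R^{-1}(1-\mu RT)$.
\end{proof}

\subsection{The construction}

\begin{theorem}\label{pair}
Let $B\subset A$ be visible, $M\subset A$ finite, $a\in M$, $c_1,c_2\in A^1$ and $s>\rho(M)$. For a pair $y=(y_1,y_2)$ put
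\[
N(y)=M\cup\{a+y_1c_1+y_2c_2\}.
\]
There is a pair $z=(z_1,z_2)$ of contractions in $B$ such that
\begin{enumerate}
\item the (non-closed) algebra generated by $z_1,z_2$ is nil;
\item $\rho(\{z_1,z_2\})\ge1/8$;
\item $r(N(z))\le s$;
\item $z$ is a limit of pairs $y$ with $\rho(N(y))<s$.
\end{enumerate}
\end{theorem}

\begin{proof}
We regard $N(y)$ as a family indexed by a fixed alphabet of $|M|+1$ letters. A \emph{configuration} consists of a pair $y$ in $B$, an element $L\in B+\mathbb C1$, a visible $D\subset B$ and an integer $\ell\ge0$, such that
\begin{itemize}
\item[(a)] $\|y_i\|+2\|L\|\le1$ for $i=1,2$;
\item[(b)] $w(y)=0$ for $|w|>\ell$;
\item[(c)] for each word $w$ there is $\gamma(w)\in\mathbb C$, equal to $0$ unless $|w|=\ell$, with $Lw(y)b=\gamma(w)b$ for all $b\in D$;
\item[(d)] $\rho(N(y))<s$.
\end{itemize}
Put $\beta=\max_w|\gamma(w)|^{1/(\ell+1)}$. We start with $y=(0,0)$, $L=1/2$, $D=B$, $\ell=0$, so that $\beta=1/2$. Steps 1--3 describe the $k$-th passage, $k\ge1$, from a configuration $(y,L,D,\ell)$ to the next one.

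\emph{Step 1: the new configuration.} It depends on parameters $0<\eps\le1/2$, $d\ge1$ and $\lambda$, which will be chosen in this order. Fix a unit vector $\xi\in H_D$, take $G_d,x,\Omega,\zeta$ from Lemma \ref{golod}, and apply Lemma \ref{excise} to $D,\xi,G_d$. Let $U=\langle\,\cdot\,,\zeta\rangle\Omega$, take $D'$ from Lemma \ref{two}(1), and set
\[
y_i'=y_i+\psi_\lambda(x_i)L,\qquad L'=\eps\psi_\lambda(U)L,\qquad\ell'+1=(d+1)(\ell+1).
\]
Condition (a) is preserved. The homomorphism $\sigma_\lambda:\F\to D$, $X_i\mapsto\psi_\lambda(x_i)$, sends a homogeneous $q$ of degree $j$ to $\theta_\lambda(h^jq(x))$. So it vanishes on $\J$ and on words longer than $d$.

The expansion of $w(y')$ has one term for each factorization $w=w_0X_{i_1}w_1\cdots X_{i_\nu}w_\nu$. For $\nu=0$ this term is $w(y)$. For $\nu\ge1$, by (c), it is
\begin{equation}\label{term}
\gamma(w_1)\cdots\gamma(w_{\nu-1})\;w_0(y)\,\sigma_\lambda(X_{i_1}\cdots X_{i_\nu})\,L\,w_\nu(y).
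\end{equation}
A term vanishes unless $\nu\le d$ and all $|w_j|\le\ell$. This proves (b) for $y'$. Multiplying a term by $L'$ on the left and by $b\in D'$ on the right, we obtain
\[
\eps\,\gamma(w_0)\cdots\gamma(w_\nu)\,\langle x_{i_1}\cdots x_{i_\nu}\Omega,\zeta\rangle\,b
\]
by (c) and Lemma \ref{two}(1). This vanishes unless $\nu=d$ and all $|w_j|=\ell$, so at most one factorization of $w$ contributes. Hence (c) holds for the new data, and
\begin{equation}\label{beta}
\beta'\ge(\eps2^{-d/2})^{1/((d+1)(\ell+1))}\beta.
\end{equation}

\emph{Step 2: there is $p$, independent of $\eps,d,\lambda$, with $q(y')^p=0$ for all $q\in\F$ of degree at most $k$.}
By \eqref{term}, $q(y')=q(y)+T$ with $T$ as in Lemma \ref{resolvent}. Here $n=4^{k+1}$, $\sigma=\sigma_\lambda$, and $E_0$ is the unital algebra generated by $y$; the hypothesis of the lemma follows from (c). Since $q(y)^{\ell+1}=0$, the inverse of $1-\mu q(y)$ is a polynomial in $\mu$ of degree at most $\ell$. So the inverse of $1-\mu q(y')$ is a polynomial of degree less than $p:=(m(n)+1)(\ell+1)$. Comparison with the Neumann series gives $q(y')^p=0$.

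\emph{Step 3: choice of the parameters.} For a given $d$, the nets $y_i'$ represent the contractions $\tilde y_i=y_i+\psi(x_i)L$ in $A_\infty$. By Lemma \ref{two}(2), condition (d) holds for $y'$ when $\lambda$ is large.

Fix $s_1$ with $\rho(N(y))<s_1<s$. Let $v$ be a word of length $k$ in the alphabet of $N$, and let $g_0=v(N(y))$, so that $\rho(g_0)<s_1^k$. By \eqref{exact}, $v(N(\tilde y))=g_0+T$ with $T$ as in Lemma \ref{resolvent}. This time $n=3^k$, $E=A_\infty$, $E_0=A^1$, $\sigma(X_i)=\psi(x_i)$ and $\alpha(g)=\phi(Lg)$. Moreover $\|T\|\le2(\|M\|+\|c_1\|+\|c_2\|)^k$. The lemma shows that $(1-\mu v(N(\tilde y)))^{-1}$ exists for $|\mu|\le s_1^{-k}$ and is bounded there by a constant $K$ \emph{independent of $d$} and $v$. By Cauchy's inequalities,
\[
\|v(N(\tilde y))^j\|\le Ks_1^{kj}\qquad(j\geq 1).
\]
Fix $j$ with $Ks_1^{kj}<s^{kj}/2$. Choose $\eps$ so small that each of the finitely many maps $z\mapsto v(N(z))^j$ varies by at most $s^{kj}/2$ between pairs of contractions whose entries differ by at most $\eps$. Next choose $d$ so large that
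\begin{equation}\label{d}
\eps^{1/(d+1)}\ge2^{-1/2},\qquad\ell'\ge2pk.
\end{equation}
Finally choose $\lambda$ so that (d) holds and $\|v(N(y'))^j\|<s^{kj}/2$ for all $v$ of length $k$. Then, for every pair $z$ of contractions,
\begin{equation}\label{robust}
\max_i\|z_i-y_i'\|\le\eps\quad\Longrightarrow\quad\rho(v(N(z)))\le s^k\text{ whenever }|v|=k.
\end{equation}

\emph{Step 4: the limit.} Mark the data produced by the $k$-th passage with the index $k$. The pairs $y^{(k)}$ converge to a pair $z$ of contractions in $B$, which gives (4). Summing the increments after the $k$-th passage, we find that
\begin{equation}\label{tail}
z_i=y_i^{(k)}+t_iL_k\quad\text{with }t_i\in D_k,\ \|t_i\|\le2.
\end{equation}
Since $\|L_k\|\le\eps_k/2$, \eqref{robust} applies to $z$ for every $k$. This proves (3).

Let $q\in\F$ have degree at most $k$, and put $\Delta=q(z)-q(y^{(k)})$, $p=p_k$. Expand $q(z)^{2p}=(q(y^{(k)})+\Delta)^{2p}$. A term with at most one factor $\Delta$ contains $q(y^{(k)})^p=0$. By \eqref{tail}, a term with at least two factors $\Delta$ is a linear combination of products containing some $L_kw(y^{(k)})t_i$ with $|w|<2pk\le\ell_k$. These vanish by (c). So $q(z)^{2p}=0$, which is (1).

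By \eqref{beta} and \eqref{d}, $\beta_{k+1}\ge2^{-1/(\ell_k+1)}\beta_k$. As $\ell_k+1\ge2^k$, all $\beta_k$ are at least $1/8$. By (a) and (c), the sets $Y_k=\{y_1^{(k)},y_2^{(k)}\}$ satisfy
\[
8^{-\ell_k-1}\le\|Y_k^{\ell_k}\|\le\|Y_k^n\|^{\lfloor\ell_k/n\rfloor}\qquad(1\le n\le\ell_k).
\]
Letting $k\to\infty$, we get $\|\{z_1,z_2\}^n\|\ge8^{-n}$ for each $n$. This is (2).
\end{proof}

\subsection{Berger--Wang C*-algebras}

\begin{theorem}\label{global}
For a C*-algebra $A$ the following conditions are equivalent:
\begin{enumerate}
\item $A$ is GCR;
\item $\rho(M)=r(M)$ for all precompact $M\subset A$;
\item $\rho(\{a,b\})=r(\{a,b\})$ for all $a,b\in A$;
\item $\rho(\{a,b\})=0$ whenever $a,b\in A$ generate a nil algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is \cite[Corollary 10.30]{TR5}, and also follows from Corollary \ref{positive}. Clearly (2)$\Rightarrow$(3)$\Rightarrow$(4). If $A$ is not GCR, then Theorem \ref{pair} with $B=A$, $M=\{0\}$, $c_1=c_2=0$ and $s=1$ shows that (4) fails.
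\end{proof}

\begin{corollary}\label{largest}
A closed ideal of a C*-algebra $A$ is a BW-ideal if and only if it is GCR. The largest BW-ideal of $A$ is
\[
\Rg(A)=\Rp(A)=\R(A).
\]
\end{corollary}

\begin{proof}
Precompact subsets of a BW-ideal satisfy \eqref{bw}, so such an ideal is GCR. Conversely, $\R(A)$ is a BW-ideal by Theorem \ref{banach}, and hence so is each smaller closed ideal. It remains to recall that $\Rg(A)\subset\Rp(A)\subset\R(A)$.
\end{proof}

In particular, the Berger--Wang radical, that is, the largest radical on Banach algebras whose values are BW-ideals, equals $\Rg$ on C*-algebras.

\section{Stability of the Berger--Wang formula}

\subsection{Two perturbation lemmas}

Again let $\pi\in\Irr_0(A)$ act on $H$. The first lemma reproduces in $A$ a triangular perturbation of a multiple of $\pi$.

\begin{lemma}\label{model}
Let $a_1,\ldots,a_k\in A$, let $T_1,\ldots,T_k$ be finite rank operators on $H$, and let $S$ be a nilpotent contraction on a finite-dimensional Hilbert space $G$. Put $\hat a_i=\pi(a_i)\otimes1+T_i\otimes S$, and fix unit vectors $\xi\in H$, $\Omega\in G$. There are nets $a_i^\lambda\in A$ and unit vectors $\xi_\lambda\in H$ such that
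\[
\limsup\|a_i^\lambda-a_i\|\le\|T_i\|,\qquad\limsup\rho(\{a_i^\lambda\})\le\rho(\{a_i\}),
\]
and, for all (possibly empty) words $u,v$ in $k$ letters,
\[
\langle\pi(u(a^\lambda))\xi_\lambda,\pi(v(a^\lambda))\xi_\lambda\rangle\to
\langle u(\hat a)(\xi\otimes\Omega),v(\hat a)(\xi\otimes\Omega)\rangle.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{excise} with $D=A$. By \eqref{exact}, $\|g\theta(f)\|=\|\pi(g)\xi\|\|\theta(f)\|$, and by (C1), $\pi(A)\xi=H$. Therefore
\[
\Theta\big(\pi(g)p_\xi\pi(g')\otimes f\big)=g\theta(f)g'\qquad(g,g'\in A^1)
\]
defines a linear map into $A_\infty$ on the algebraic tensor product of the finite rank operators with $CG$. It is an $A^1$-bimodule map and, by \eqref{exact}, a *-homomorphism. Its domain is a union of C*-algebras, so it is contractive.

Let $\tilde a_i=a_i+\Theta(T_i\otimes hS)$. Replacing $\theta$ by $\theta_\lambda$ in a fixed expression for $\tilde a_i$, we get a representing net $a_i^\lambda\in A$. The two inequalities follow from contractivity and Lemma \ref{two}(2).

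Put $e=\psi(p_\Omega)=\Theta(p_\xi\otimes hp_\Omega)$ and $\hat a_i(t)=\pi(a_i)\otimes1+h(t)T_i\otimes S$. Then $e\,v(\tilde a)^*u(\tilde a)\,e=\theta(fp_\Omega)$, where
\[
f(t)=h(t)^2\langle u(\hat a(t))(\xi\otimes\Omega),v(\hat a(t))(\xi\otimes\Omega)\rangle.
\]
This means that $\psi_\lambda(p_\Omega)v(a^\lambda)^*u(a^\lambda)\psi_\lambda(p_\Omega)-\theta_\lambda(fp_\Omega)\to0$. Apply the vector states given by $\xi_\lambda=W_\lambda\Omega$, and use \eqref{W}.
\end{proof}

The second lemma encodes both elements of a nil pair in a single perturbation.

\begin{lemma}\label{letter}
Let $M\subset A$ be finite and $a\in M$. Let $u_1,u_2$ be (possibly empty) products of at most $n$ elements of $M$. Suppose that, for a unit vector $\xi\in H$ and some $\tau>0$,
\begin{equation}\label{indep}
\|\alpha_1\pi(u_1)\xi+\alpha_2\pi(u_2)\xi\|\ge\tau(|\alpha_1|^2+|\alpha_2|^2)^{1/2}\qquad(\alpha_i\in\mathbb C).
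\end{equation}
Then for any $\kappa>0$ and $s>\rho(M)$ there is $x\in A$ with $\|x\|\le200\kappa/\tau$ such that $N=M\cup\{a+x\}$ satisfies
\[
r(N)\le s,\qquad\rho(N)\ge\min\{\kappa,\kappa^{1/(n+1)}\},
\]
and $N$ is a limit of finite sets with joint spectral radius less than $s$.
\end{lemma}

\begin{proof}
By \eqref{indep} and (C1), there are $g_1,g_2\in A$ of norm at most $2/\tau$ such that all $l_{ij}=\delta_{ij}-g_iu_j$ annihilate $\xi$. Let $k=\sum l_{ij}^*l_{ij}$. Choose continuous $f,f_1:[0,\infty)\to[0,1]$ vanishing on $[1/16,\infty)$, with $f_1(0)=1$ and $ff_1=f_1$. Since $\pi(f_1(k))\xi=\xi$, the subalgebra $B=\overline{f_1(k)Af_1(k)}$ is visible.

The matrix $E=(l_{ij}f(k))\in M_2(A^1)$ has norm at most $1/2$, and $(g_iu_jb)_{i,j}=(1-E)\operatorname{diag}(b,b)$ for $b\in B$. So the entries of the column $(c_1,c_2)^{\mathrm t}=(1-E)^{-1}(g_1,g_2)^{\mathrm t}$ satisfy
\[
\|c_i\|\le6/\tau,\qquad c_iu_jb=\delta_{ij}b\quad(b\in B).
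\]
Apply Theorem \ref{pair} with $16\kappa c_i$ in place of $c_i$, and put $x=16\kappa(z_1c_1+z_2c_2)$. Only the lower bound for $\rho(N)$ remains to be proved.

We have $xu_jb=16\kappa z_jb$ for $b\in B$. For each $m$ choose a product with $\|z_{i_1}\cdots z_{i_{m+1}}\|\ge8^{-m-1}$. Then
\[
\|xu_{i_1}\cdots xu_{i_m}\|\ge\|xu_{i_1}\cdots xu_{i_m}z_{i_{m+1}}\|\ge(2\kappa)^m/8.
\]
As $x=(a+x)-a$, the product on the left is a signed sum of $2^m$ elements of $N^t$, where $m\le t\le m(n+1)$. Hence $\|N^t\|\ge\kappa^m/8$. Take $t$-th roots and let $m\to\infty$.
\end{proof}

\subsection{The sets near which the formula holds}

\begin{theorem}\label{dense}
Let $A$ be a non-GCR C*-algebra, and let $M\subset A$ be precompact with $\rho(M)=\rho(M/\Rg(A))$. Then arbitrarily close to $M$ there is a finite set $N$ which satisfies $r(N)<\rho(N)$ and is a point of discontinuity of $\rho$. If $M$ is finite, one can take $|N|\le|M|+1$.
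\end{theorem}

\begin{proof}
Fix $\eps>0$. Let $S$ be the nilpotent shift on $G=\mathbb C^3$, with orthonormal basis $\Omega,S\Omega,S^2\Omega$.

\emph{Case 1: $\rho(M)>0$.} We may assume that $\rho(M)=1$. Let
\[
v_n=(1+\eps S)^n\Omega=\big(1,\ n\eps,\ \tbinom n2\eps^2\big).
\]
The matrix with columns $v_n,v_{2n}$ has norm $O(n^2)$, and one of its $2\times2$ minors is $\eps^3n^3$. So its smaller singular value $\tau_n$ tends to infinity. Fix $n$ with $\tau_n\ge1200/\eps$, and fix $s$ with $1<s<2^{1/(2n+1)}$.

Apply Lemma \ref{pliss} to $M/\Rg(A)$ and $2n$. By \eqref{normgcr}, there are $\pi\in\Irr_0(A)$, a unit vector $\xi$, an integer $m>2n$ and $b_1,\ldots,b_m\in M$ with
\[
\|\pi(b_m\cdots b_1)\xi\|>\tfrac12\|\pi(M^{m-j})\|\qquad(1\le j\le2n).
\]
It follows that the vectors $\xi_j=\pi(b_j\cdots b_1)\xi$, $1\le j\le2n$, have norm greater than $1/2$. Let $p$ be the projection onto their span. Choose a finite $\eps$-net $\{a_1,\ldots,a_k\}\subset M$ of $M$ containing $b_1,\ldots,b_{2n}$, and apply Lemma \ref{model} with $T_i=\eps p\pi(a_i)$. By induction,
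\[
\hat b_j\cdots\hat b_1(\xi\otimes\Omega)=\xi_j\otimes v_j\qquad(1\le j\le2n),
\]
and the definition of $\tau_n$ gives
\[
\|\alpha_1\xi_n\otimes v_n+\alpha_2\xi_{2n}\otimes v_{2n}\|\ge\tfrac12\tau_n(|\alpha_1|^2+|\alpha_2|^2)^{1/2}.
\]
So for large $\lambda$ the set $M_1=\{a_i^\lambda\}$ lies within $(1+2\|M\|)\eps$ of $M$, has $\rho(M_1)<s$, and satisfies \eqref{indep} with the vector $\xi_\lambda$ and
\[
u_1=b_n^\lambda\cdots b_1^\lambda,\qquad u_2=b_{2n}^\lambda\cdots b_1^\lambda,\qquad\tau=\tau_n/3.
\]
Lemma \ref{letter} with $\kappa=2$ gives a set $N$ within $\eps$ of $M_1$ such that
\[
r(N)\le s<2^{1/(2n+1)}\le\rho(N).
\]

\emph{Case 2: $\rho(M)=0$.} Take any $\pi\in\Irr_0(A)$, any unit vector $\xi$, and a finite $\eps$-net $\{a_1,\ldots,a_k\}\subset M$ of $M$. Apply Lemma \ref{model} with $T_1=\eps p_\xi$ and $T_i=0$ for $i>1$. The vectors $\xi\otimes\Omega$ and $\hat a_1(\xi\otimes\Omega)$ are linearly independent. Hence there is $\tau>0$ such that \eqref{indep} holds for $u_1=1$, $u_2=a_1^\lambda$ and $\xi_\lambda$, for all large $\lambda$. Put $\kappa=\min\{1,\eps\tau/200\}$ and $s=\kappa/2$. For large $\lambda$ the set $M_1=\{a_i^\lambda\}$ lies within $3\eps$ of $M$ and has $\rho(M_1)<s$. Lemma \ref{letter} gives $N$ within $\eps$ of $M_1$ with $r(N)\le s<\kappa\le\rho(N)$.

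In both cases $|N|\le k+1$, and $N$ is a limit of finite sets whose joint spectral radius is less than $s<\rho(N)$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a non-GCR C*-algebra and let $M\subset A$ be precompact. The following conditions are equivalent:
\begin{enumerate}
\item $\rho(M)>\rho(M/\Rg(A))$;
\item all precompact sets sufficiently close to $M$ satisfy \eqref{bw} and are points of continuity of $\rho$;
\item all finite sets sufficiently close to $M$ satisfy \eqref{bw};
\item all finite sets sufficiently close to $M$ are points of continuity of $\rho$.
\end{enumerate}
If $M$ is finite, then in (3) and (4) it suffices to consider sets of at most $|M|+1$ elements.
\end{theorem}

\begin{proof}
Assume (1). By Corollary \ref{positive}(2), $\rho$ is continuous at $M$, while $N\mapsto\rho(N/\Rg(A))$ is upper semicontinuous. So the inequality in (1) persists near $M$, and the same corollary gives (2). Clearly (2) implies (3) and (4). By Theorem \ref{dense}, each of these implies (1), also with the restriction on the number of elements.
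\end{proof}

\begin{corollary}
The finite sets violating \eqref{bw} are dense among the precompact subsets of a C*-algebra $A\ne0$ if and only if $A$ is antiliminal, that is, $\Rg(A)=0$.
\end{corollary}

\begin{proof}
If $\Rg(A)=0$, apply Theorem \ref{dense}. If $A$ is GCR, there are no such sets. In the remaining case apply Theorem \ref{main} to $M=\{a\}$, where $a$ is a non-zero positive element of $\Rg(A)$.
\end{proof}

\end{document}
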